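\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumpt}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{One Accurate Generator Suffices for Testing Equality of Conditional Distributions}
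\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurate two learned conditional generators must be in order to test whether two conditional distributions agree. The cross-generation test of Gao, Huang, Yang and Shao is known to be valid when the kernels satisfy an entropy condition and the product of two coupling errors is polynomially smaller than $n^{-1/2}$. We remove the entropy condition and show that a rate is needed only for the smaller errors measured by conditional maximum mean discrepancy (MMD). We then modify the test so that its level is asymptotically exact as soon as one generator, not known in advance, has error $o(n^{-1/4})$. The other generator may be arbitrary. More generally, for every tolerance $\tau$ we construct a test that has finite-sample level whenever the better generator has error at most $\tau$, and that detects a conditional MMD of $\tau+3\bar e+O(n^{-1/2})$ when both errors are at most $\bar e$. Matching lower bounds show that each of the three terms is necessary and that the coefficient of $\tau$ is exact. No test with the detection rate of the oracle statistic can lower the exponent $1/4$, even if validity is required only at each fixed null distribution.
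\end{abstract}

\section{Introduction}

This article concerns the comparison of two conditional laws by means of learned generators. We observe $n$ independent copies of $(X_1,Y_1,X_2,Y_2)$, where $X_j\in\R^p$ and $Y_j\in\R^q$. Let $\nu_j$ be the law of $X_j$, let $\nu=\nu_1+\nu_2$, and let $P_j(\cdot|x)$ be the conditional law of $Y_j$ given $X_j=x$, regarded as a Markov kernel defined for all $x$. The hypotheses are
\[
H_0:\ P_1(\cdot|x)=P_2(\cdot|x)\ \text{ for $\nu$-almost every }x
\qquad\text{versus}\qquad H_1:\ H_0\text{ fails}.
\]
The null hypothesis is the covariate shift assumption of transfer learning, and it also expresses invariance of a mechanism across environments.

With continuous covariates, no test is both valid and powerful without further information \citep{shah,lee}. Existing methods obtain this information from density ratios or propensity scores \citep{hu,chen,lee,jain}, or from smoothing over the covariates \citep{yan,chatterjee}. Conditional generators are a third source. For conditional independence, \citet{shi} and \citet{zhang} showed that it is enough for the product of two generator errors to be $o(n^{-1/2})$.

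\citet{ghys}, henceforth GHYS, brought this idea to the present problem. They run each generator at the covariates of the other sample and estimate a kernel discrepancy $\Delta$. Suppose that the generators can be coupled to the true laws with errors $n^{-k_1}$ and $n^{-k_2}$, where $0<k_1,k_2<1/2$. Under entropy and overlap conditions, their Theorems 4.2--4.4 give
\begin{equation}\label{eq:old}
\text{exact asymptotic level if }k_1+k_2>\tfrac12,\qquad
\text{power if }\Delta\gg n^{-\min(k_1,k_2)}\log^{1/2}n .
\end{equation}
They leave open how to verify the coupling condition from the usual distributional guarantees for generative models. Subsequently, \citet{jin} treated the special design $X_1=X_2$. There, consistent generators suffice for the level, and their test detects a conditional MMD of larger order than $n^{-1/4}$.

We show that the product condition is not intrinsic to the problem, and we identify the condition that is. Our contributions are as follows.
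\begin{enumerate}
\item First, we give a finite-sample plug-in bound for the unmodified GHYS statistic. It needs no entropy or overlap condition and has no logarithmic factor. Its bias term involves only conditional MMD errors, so total variation guarantees apply directly (Theorems~\ref{thm:plug} and~\ref{thm:old}).

\item Second, we construct a test for which one accurate generator suffices (Theorems~\ref{thm:level} and~\ref{thm:power}). With conditional MMD errors $n^{-k_1},n^{-k_2}$, any $k_1,k_2\ge0$, and a bounded covariate density ratio, \eqref{eq:old} improves to
\begin{equation}\label{eq:new}
\text{exact asymptotic level if }\max(k_1,k_2)>\tfrac14,\qquad
\text{power if }\Delta\gg n^{-1/2}+n^{-2\min(k_1,k_2)} .
\end{equation}
With the usual kernels, consistency against fixed alternatives requires nothing of either generator.

\item Third, we find the minimax separation for every tolerated null error, every generator accuracy and every sample size. It is attained by a closed-form test, with the exact constant when the tolerance is the leading term (Theorem~\ref{thm:minimax}). The exponent $1/4$ remains optimal for pointwise asymptotic level (Theorem~\ref{thm:fixed}).

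\item Fourth, when $X_1=X_2$, a variant has finite-sample level for arbitrary generators and replaces the $n^{-1/4}$ detection limit of \citet{jin} by $n^{-1/2}$ (Proposition~\ref{prop:shared}).
\end{enumerate}

Several tools come from earlier work. Tensor products of kernel residuals, with a bias controlled by embedding errors, appear in \citet{zhang} and \citet{miyazaki}, building on \citet{shah}. The cross-fitting argument is that of \citet{dml}. We choose between the generators by a minimum distance rule in the manner of \citet{devroye}, along the learned direction used by \citet{jin}. Adding a rejection region of vanishing null probability is the power enhancement principle of \citet{fan}, and a null with a tolerance is standard in tolerant testing \citep{kania}. The lower bounds adopt the structure-agnostic viewpoint of \citet{bkw} and use sign mixtures of the type introduced by \citet{robins}.

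Section~\ref{sec:method} defines the statistics, and Section~\ref{sec:boot} describes their calibration and computation. Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} discusses their limits. Counterexamples and proofs are in the appendices.

\smallskip
\noindent{\bf Notations.} An unmarked $\|\cdot\|$ is a Hilbert space norm. For a Hilbert-valued function $u$ and a measure $\lambda$, put $\|u\|_\lambda^2=\int\|u\|^2\dd\lambda$. We write $a_n\gg b_n$ if $b_n/a_n\to0$ in probability, and $a\asymp b$ if $a/b$ lies between two positive constants. The Hadamard product is $\odot$, and $0/0=0$. The law of the data may depend on $n$ unless it is called fixed. The kernels, the number of folds and the level $\alpha\in(0,1)$ do not.

\section{Methodology}\label{sec:method}

Section~\ref{sec:tensor} rewrites the GHYS statistic as the norm of a sample mean. Section~\ref{sec:stat} introduces the new statistics.

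\subsection{Tensor Form of the Cross-generated Discrepancy}\label{sec:tensor}

Let $K$ and $K'$ be positive definite kernels on $\R^{p+q}$ and $\R^{2p}$, with reproducing kernel Hilbert spaces $\bh$ and $\bh'$. Their feature maps are $\varphi(x,y)=K((x,y),\cdot)$ and $\kappa(x,x')=K'((x,x'),\cdot)$. The next assumption is in force throughout.

\begin{assumpt}\label{ass:kernel}
The kernels are continuous and bounded, and are scaled so that $\|\varphi\|\le1$ and $\|\kappa\|\le1$.
\end{assumpt}

The following is the sampling model used by GHYS. We need it only for the bootstrap statistics and for statements about $\Delta$.

\begin{assumpt}\label{ass:ci}
Given $(X_1,X_2)$, the responses $Y_1$ and $Y_2$ are independent, with laws $P_1(\cdot|X_1)$ and $P_2(\cdot|X_2)$.
\end{assumpt}

For a Markov kernel $Q$, let $\mu_Q(x)=\int\varphi(x,y)\,Q(\mathrm dy|x)$. Put $\mu_j=\mu_{P_j}$, $d=\mu_1-\mu_2$, and
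\[
\delta_j=\|d\|_{\nu_j},\qquad \delta=\min(\delta_1,\delta_2),\qquad D=\min_{j}\Big\|\int d\dd\nu_j\Big\| .
\]
Thus $\delta_j$ is the root mean square conditional MMD, and $D\le\delta$ is the smaller MMD between joint laws with aligned covariates. Let $B\in[1,\infty]$ be the smallest constant with $B^{-1}\nu_1\le\nu_2\le B\nu_1$, where $B=\infty$ if there is none.

Split the indices into folds $\ci_1,\dots,\ci_L$ of size $n_0=n/L$. Let $\cf_\ell$ be generated by the observations outside $\ci_\ell$ and the training randomness. The $k$-th generator for fold $\ell$ is an $\cf_\ell$-measurable Markov kernel $\wh P_k^{(\ell)}$ that estimates $P_k$, and its embedding is $\wh\mu_k^{(\ell)}$. For externally trained generators one may take $L=1$.

For $i\in\ci_\ell$, draw $\wh Y_{ji}\sim\wh P^{(\ell)}_{3-j}(\cdot|X_{ji})$ and its oracle counterpart $Y^*_{ji}\sim P_{3-j}(\cdot|X_{ji})$. Given the data and the generators, the pairs $(\wh Y_{ji},Y^*_{ji})$ are independent. Within a pair we allow any coupling that depends measurably on $X_{ji}$ and $\cf_\ell$. This choice affects neither the test nor the law of the oracle sample. With $\kappa_i=\kappa(X_{1i},X_{2i})$, define
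\[
\wh W_i=\{\varphi(X_{1i},Y_{1i})-\varphi(X_{1i},\wh Y_{1i})\}\otimes\{\varphi(X_{2i},Y_{2i})-\varphi(X_{2i},\wh Y_{2i})\}\otimes\kappa_i ,
\]
and define $W_i^*$ in the same way from $Y^*_{ji}$. These are elements of norm at most $4$ in the separable Hilbert space $\bt=\bh\otimes\bh\otimes\bh'$. For $T\in\bt$, let
\[
\|T\|_\Phi=\sup\{|\langle T,f\otimes g\otimes h\rangle|:\ \|f\|,\|g\|,\|h\|\le1\}\le\|T\| .
\]
We let $\|\cdot\|_*$ stand for either $\|\cdot\|_\Phi$ or $\|\cdot\|$. All results hold for both choices. Put
\[
\wh U=\Big\|\frac1n\sum_{i=1}^n\wh W_i\Big\|_*,\qquad U^*=\Big\|\frac1n\sum_{i=1}^nW^*_i\Big\|_*,\qquad \Delta=\|\E W^*_1\|_* .
\]
By the reproducing property, the choice $\|\cdot\|_\Phi$ gives exactly the feasible statistic, the oracle statistic and the discrepancy of GHYS. Under Assumption~\ref{ass:ci},
\begin{equation}\label{eq:Delta}
\E W_1^*=-\E[d(X_1)\otimes d(X_2)\otimes\kappa(X_1,X_2)],\qquad \Delta\le\delta_1\delta_2 ,
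\end{equation}
and hence $\Delta\le\sqrt B\,\delta^2$ when $B<\infty$.

\subsection{Proposed Test Statistics}\label{sec:stat}

Under $H_0$, either generator could serve both samples. We use the held-out fold to find out which one to trust.

Fix a fold and drop it from the notation. Arrays $a=(a_i)_{i\in\ci_\ell}$ in $\bh$ form a Hilbert space with inner product $\langle a,b\rangle_0=n_0^{-1}\sum_i\langle a_i,b_i\rangle$ and norm $|a|$. For a function $u$, write $u[j]=(u(X_{ji}))_{i\in\ci_\ell}$. Let
\[
w=\wh\mu_1-\wh\mu_2,\qquad r_{jk}=\big(\varphi(X_{ji},Y_{ji})-\wh\mu_k(X_{ji})\big)_{i\in\ci_\ell},
\]
so that $r_{j2}-r_{j1}=w[j]$. Let $\Pi_j$ be the orthogonal projection onto the span of $w[j]$ and all constant arrays. The lack of fit of generator $k$, and the first of our statistics, are
\begin{equation}\label{eq:R}
R_k=\big(|\Pi_1r_{1k}|^2+|\Pi_2r_{2k}|^2\big)^{1/2},\qquad
\wh R=\frac1L\sum_{\ell=1}^L\min\big(R_1^{(\ell)},R_2^{(\ell)}\big).
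\end{equation}
A large $\wh R$ indicates that neither generator fits both samples.

Next choose a tolerance $\tau>0$, with default $\tau=n^{-1/4}$. In each fold let $\hat k$ minimize $R_k$, with ties going to $1$. Put $\wh w=(|w[1]|^2+|w[2]|^2)^{1/2}$, $\theta=\min(1,\tau/\wh w)$, and
\begin{equation}\label{eq:mix}
\wt\mu_{\hat k}=\wh\mu_{\hat k},\qquad \wt\mu_{3-\hat k}=(1-\theta)\wh\mu_{\hat k}+\theta\wh\mu_{3-\hat k}.
\end{equation}
Generators within distance $\tau$ of each other are left unchanged. Otherwise the worse one is mixed with the better one until their distance is $\tau$.

Let $\cj$ consist of the first $N_0=\min(n_0,\lceil\tau^{-4}\rceil)$ indices of each fold, and let $N=LN_0$. For the default tolerance, $N=n$. The second statistic is $\wt U=\|N^{-1}\sum_{i\in\cj}\wt W_i\|_*$, where
\[
\wt W_i=\{\varphi(X_{1i},Y_{1i})-\wt\mu_2(X_{1i})\}\otimes\{\varphi(X_{2i},Y_{2i})-\wt\mu_1(X_{2i})\}\otimes\kappa_i .
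\]

\section{Bootstrap Calibration and Computation}\label{sec:boot}

\subsection{Testing Procedures}

Let $\xi_i$ be standard normal multipliers, independent of each other and of all other variables. We write $\PP_\xi$ and $\E_\xi$ for integration over them alone. With $\bar\xi$ the average of the multipliers in the sum, define
\[
\wh U^b=\Big\|\frac1n\sum_{i=1}^n(\xi_i-\bar\xi)\wh W_i\Big\|_*,\qquad
\wt U^b=\Big\|\frac1N\sum_{i\in\cj}(\xi_i-\bar\xi)\wt W_i\Big\|_* ,
\]
and define $U^{b*}$ like $\wh U^b$, from the $W_i^*$. Let $\wh\gamma$ and $\wt\gamma$ be the $(1-\alpha)$ quantiles of $\sqrt n\,\wh U^b$ and $\sqrt N\,\wt U^b$ under $\PP_\xi$. The GHYS test rejects when $\sqrt n\,\wh U>\wh\gamma$. We propose a bootstrap test and a finite-sample test:
\[
\psi_{\rm B}=\mathbf 1\big\{\sqrt N\,\wt U>\wt\gamma\ \text{ or }\ \wh R>\tau\big\},\qquad
\psi_{\rm F}=\mathbf 1\big\{\wh R>\tau+5(\alpha n_0)^{-1/2}\big\}.
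\]
The second is also defined for $\tau=0$. The power guarantees for both tests come from $\wh R$. The bootstrap component retains the cross-generated comparison and makes the level of $\psi_{\rm B}$ asymptotically exact.

\subsection{Computation of the Test Statistics}

If $\bar r$ is the average of an array $r$ and $w^c$ is the centered version of $w[j]$, then
\[
|\Pi_jr|^2=\|\bar r\|^2+\langle r,w^c\rangle_0^2/|w^c|^2 .
\]
If $\Omega_1,\Omega_2,\Omega_3$ are the Gram matrices of the three factors of the $\wt W_i$, then
\[
\Big\|\sum_ic_i\wt W_i\Big\|^2=c^\top(\Omega_1\odot\Omega_2\odot\Omega_3)\,c .
\]
With the Hilbert norm, therefore, no nonconvex maximization is needed.

When a generator $G(x,Z)$ can only be sampled, replace it by the empirical law of $G(x,Z_1),\dots,G(x,Z_m)$, with the noise vectors drawn once and included in $\cf_\ell$. This is again a generator in our sense, and all inner products become finite sums of kernel values. The mean squared change of the embedding in $\|\cdot\|_\nu$ is at most $2/m$, which is negligible below if $m\tau^2\to\infty$.

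\section{Theoretical Results}\label{sec:theory}

Section~\ref{sec:old} treats the GHYS test, Section~\ref{sec:new} treats the proposed tests, and Section~\ref{sec:opt} shows that their rates cannot be improved.

\subsection{Theory of the Oracle and Feasible Statistics}\label{sec:old}

For $j=3-k$ and $i\in\ci_\ell$, define the MMD error and the coupling error of generator $k$ by
\[
\epsilon_k^{(\ell)}=\|\wh\mu_k^{(\ell)}-\mu_k\|_{\nu_j},\qquad
\omega_k^{(\ell)}=\E\big[\|\varphi(X_{ji},\wh Y_{ji})-\varphi(X_{ji},Y^*_{ji})\|^2\mid\cf_\ell\big]^{1/2}.
\]
Let $\epsilon_k$ and $\omega_k$ be their maxima over $\ell$. Jensen's inequality gives $\epsilon_k\le\omega_k\le2$. The rates in \eqref{eq:old} are imposed on the coupling errors.

\begin{theorem}\label{thm:plug}
Under Assumption~\ref{ass:ci}, for every $n$ there are random variables $V,V'\ge0$ with $\E V^2\le4L$ and $\E V'^2\le4$ such that
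\begin{align*}
\sqrt n\,|\wh U-U^*|&\le\sqrt n\,(\epsilon_1\epsilon_2+\delta_1\epsilon_1+\delta_2\epsilon_2)+(\omega_1+\omega_2)V,\\
\sqrt n\,|\wh U^b-U^{b*}|&\le(\omega_1+\omega_2)V'.
\end{align*}
\end{theorem}

Under the rate assumption of GHYS, this removes the logarithms from their Theorem 4.2. It also improves the bootstrap rate $n^{-\min(k_1,k_2)/2}\log^vn$ of their Proposition 4.1 to $n^{-\min(k_1,k_2)}$.

For exact asymptotic level we need a nondegenerate limit. For a fixed null law, the next condition is equivalent to Assumption 4.3 of GHYS.

\begin{assumpt}\label{ass:tight}
The laws of $(X_1,Y_1,X_2,Y_2)$ form a tight sequence, and $\liminf_n\E\|W_1^*\|^2>0$.
\end{assumpt}

We call $K$ \emph{metrizing} if its MMD metrizes weak convergence of probability measures on $\R^{p+q}$. A bounded continuous kernel is metrizing if it is integrally strictly positive definite and the functions in $\bh$ vanish at infinity \citep{sg}. This covers the Gaussian and Laplacian kernels.

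\begin{theorem}\label{thm:old}
Let Assumption~\ref{ass:ci} hold.
\begin{enumerate}
\item Under $H_0$ and Assumption~\ref{ass:tight}, if $\epsilon_1\epsilon_2=o_p(n^{-1/2})$ and $\omega_1+\omega_2=o_p(1)$, then
\[
\sup_t\big|\PP(\sqrt n\,\wh U\le t)-\PP_\xi(\sqrt n\,\wh U^b\le t)\big|=o_p(1),\qquad \PP(\sqrt n\,\wh U>\wh\gamma)\to\alpha .
\]
\item If the law is fixed and $K$ is metrizing, the condition on $\omega_1+\omega_2$ in (i) can be replaced by $\epsilon_1+\epsilon_2=o_p(1)$.
\item If $\Delta\gg n^{-1/2}+\epsilon_1\epsilon_2+\delta_1\epsilon_1+\delta_2\epsilon_2$, then $\PP(\sqrt n\,\wh U>\wh\gamma)\to1$.
\end{enumerate}
\end{theorem}

\begin{rmk}
If $t_k$ bounds the root mean square total variation error of generator $k$ under $\nu_{3-k}$, then $\epsilon_k\le2t_k$, and the maximal coupling gives $\omega_k^2\le4t_k$. So $t_1,t_2\to0$ with $t_1t_2=o(n^{-1/2})$ is enough. The passage from $\omega_k$ to $\epsilon_k$ matters even for a Bernoulli($\pi$) response without covariates. Every coupling then has $\omega_k^2\ge c|\wh\pi-\pi|$, so the sample frequency attains only $k_1=k_2=1/4$ and falls outside \eqref{eq:old}, although $\epsilon_1\epsilon_2=O_p(n^{-1})$.
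\end{rmk}

For the GHYS statistic, neither the product condition nor the consistency of both generators can be dropped; see Appendix~\ref{app:ex}. Further progress requires a different test.

\subsection{Validity and Power of the Proposed Tests}\label{sec:new}

A generator may now be used on both samples, so we measure its error on both. Let
\[
e_k^{(\ell)}=\|\wh\mu_k^{(\ell)}-\mu_k\|_\nu,\qquad e_{\min}=\max_\ell\min_ke_k^{(\ell)},\qquad e_{\max}=\max_\ell\max_ke_k^{(\ell)} .
\]
If $B<\infty$, then $\epsilon_k^{(\ell)}\le e_k^{(\ell)}\le\sqrt{1+B}\,\epsilon_k^{(\ell)}$. In general, $e_k^{(\ell)}$ also accounts for the accuracy of a generator on its own training distribution.

\begin{theorem}\label{thm:level}
Suppose that $H_0$ holds.
\begin{enumerate}
\item For every $n$ and every $\tau\ge0$, $\PP(\psi_{\rm F}=1)\le\alpha+\PP(e_{\min}>\tau)$.
\item Let Assumptions~\ref{ass:ci} and~\ref{ass:tight} hold, and let $\tau\to0$ with $\sqrt n\,\tau\to\infty$. If $e_{\min}=o_p(\tau)$, then
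\[
\sup_t\big|\PP(\sqrt N\,\wt U\le t)-\PP_\xi(\sqrt N\,\wt U^b\le t)\big|=o_p(1),\qquad \PP(\psi_{\rm B}=1)\to\alpha .
\]
\end{enumerate}
\end{theorem}

The worse generator need not converge to anything, and the identity of the better one may be random and may vary between folds. To describe the power, let
\[
\Gamma=\inf_Q\max_j\Big\|\int(\mu_j-\mu_Q)\dd\nu_j\Big\|,\qquad
S=\max\Big\{\delta-3e_{\max},\ \frac{D}{1+\sqrt B}-e_{\min},\ \Gamma\Big\},
\]
where the infimum is over all Markov kernels. The three terms of $S$ are useful when two, one, or none of the generators are accurate.

\begin{theorem}\label{thm:power}
\begin{enumerate}
\item For every $n$, $\tau\ge0$ and $\beta\in(0,1)$, with $C_{\alpha,\beta}=5\alpha^{-1/2}+20\beta^{-1/2}$,
\[
\PP(\psi_{\rm F}=1)\ge1-\beta-\PP\big(S\le\tau+C_{\alpha,\beta}\,n_0^{-1/2}\big).
\]
\item Let the law be fixed, let $K$ be metrizing, and suppose that $P_1(\cdot|x)\ne P_2(\cdot|x)$ on a set of positive $\nu_1\wedge\nu_2$ measure. Then $\Gamma>0$. Hence, if $\tau\to0$, the power of $\psi_{\rm F}$ tends to one for arbitrary generators.
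\end{enumerate}
Both conclusions hold for $\psi_{\rm B}$ as well, because $\psi_{\rm B}\ge\psi_{\rm F}$.
\end{theorem}

For $\tau=n^{-1/4}$ and bounded $B$, these two theorems and \eqref{eq:Delta} give \eqref{eq:new}. They also show that a single generator with error $O_p(n^{-1/4})$ suffices to detect $D\gg n^{-1/4}$. In contrast, the GHYS test can have trivial power against a fixed alternative when one generator is exact (Example~\ref{ex:power}).

Shared covariates make the tolerance unnecessary. In that design $\Pi_1=\Pi_2$, and we let $\wh R_0$ be the average over the folds of $|\Pi_1(r_{11}-r_{21})|$.

\begin{prop}\label{prop:shared}
Let $X_1=X_2$, with any dependence between the responses. The test that rejects when $\wh R_0>\{8/(\alpha n_0)\}^{1/2}$ has level at most $\alpha$ for every $n$ and arbitrary generators. Its power tends to one if $\delta\gg n^{-1/2}+e_{\max}$.
\end{prop}

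For $\delta\asymp n^{-a}$ and errors $o_p(n^{-a})$, this gives power for every $a<1/2$, compared with $a<1/4$ in \citet{jin}. Their test is asymptotically exact and allows unbounded kernels, whereas this one is conservative.

\subsection{Minimax Optimality}\label{sec:opt}

The lower bounds need kernels that are not trivial.

\begin{assumpt}\label{ass:nontrivial}
There are laws $Q_+,Q_-$ on $\R^q$ and a point $x_0$ with $\kappa(x_0,x_0)\ne0$ such that $v(x)=\frac12\int\varphi(x,y)\,(Q_+-Q_-)(\mathrm dy)$ is nonzero at $x_0$.
\end{assumpt}

By continuity, there are a closed cube $C$, unit vectors $f,h$ and a constant $c_0\in(0,1]$ such that
\begin{equation}\label{eq:c0}
\langle f,v(x)\rangle\ge c_0,\qquad \langle h,\kappa(x,x')\rangle\ge c_0\qquad(x,x'\in C).
\end{equation}
Let $\lambda$ be the uniform law on $C$. We identify a function $m:C\to[-1,1]$ with the Markov kernel $\frac{1+m(x)}2Q_++\frac{1-m(x)}2Q_-$. The embeddings of $m$ and $m'$ differ by $(m-m')v$, and $\|v\|\le1$. We write $[p_1,p_2;m_1,m_2]$ for the law of two independent samples of size $n$ with covariate laws $p_j\lambda$ and conditional laws $m_j$.

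A \emph{configuration} is a law satisfying Assumption~\ref{ass:ci} together with two nonrandom generators. A test may use the data, a complete description of the generators, and extra randomness. It is \emph{$\tau$-valid} if its rejection probability is at most $\alpha$ in every null configuration with $e_{\min}\le\tau$.

Fix $\beta\in(0,1-\alpha)$ and $B_0\in[3,\infty)$. Let $\delta^*$ be the infimum of all $r$ for which some $\tau$-valid test has power at least $1-\beta$ in every configuration in the first class below. Define $\Delta^*$ and $D^*$ from the second and third classes:
\[
\{\delta\ge r,\ e_{\max}\le\bar e\},\qquad
\{\Delta\ge r,\ e_{\max}\le\bar e,\ B\le B_0\},\qquad
\{D\ge r,\ e_{\min}\le\bar e,\ B\le B_0\}.
\]

\begin{theorem}\label{thm:minimax}
Under Assumption~\ref{ass:nontrivial}, for all $n\ge1$ and $\tau,\bar e\in[0,c_0]$,
\[
\delta^*\ \asymp\ \sqrt{\Delta^*}\ \asymp\ D^*\ \asymp\ \tau+\bar e+n^{-1/2},
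\]
with constants depending only on $\alpha,\beta,B_0,c_0$. Moreover,
\[
\tau\ \le\ \delta^*\ \le\ \tau+3\bar e+C_{\alpha,\beta}\,n^{-1/2}.
\]
All upper bounds are attained by $\psi_{\rm F}$ with $L=1$, which uses neither $\bar e$ nor $B_0$.
\end{theorem}

In particular, $\delta^*/\tau\to1$ when $\bar e+n^{-1/2}=o(\tau)$. The smallest detectable conditional MMD then equals, to first order, the generator error tolerated under the null. The null configurations in the proof all have $e_{\max}\le\tau$. Thus the rates and this constant would be no better if both generators were known to be accurate.

Theorem~\ref{thm:minimax} concerns uniform level, while GHYS work at a fixed null law. The same obstruction holds there.

\begin{theorem}\label{thm:fixed}
Let Assumption~\ref{ass:nontrivial} hold, and let $0<t_n\to0$ and $0<A_n\to\infty$. Suppose that a sequence of tests, supplied with exact generators, has power tending to one along $[p_1,p_2;m+t_n,m-t_n]$ for all fixed step densities $p_1,p_2$ with values in $[1/2,2]$ and all fixed step functions $m$ with $|m|\le1/2$. Then there are one fixed null law with $B\le4$, and nonrandom generators with $e_{\max}\le A_nt_n$, under which the rejection probability has limit superior one.
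\end{theorem}

\begin{rmk}
These alternatives have $\Delta\ge4c_0^3t_n^2$. Take $t_n=A_nn^{-1/4}$, with $A_n$ diverging as slowly as desired. A test that detects $\Delta\gg n^{-1/2}$, as the oracle test does, must then fail at a fixed null law with both errors at most $A_n^2n^{-1/4}$. So the exponent $1/4$ in \eqref{eq:new} is optimal. The choice $A_n=t_n^{-1/2}$ shows that the combination of local power and validity under mere consistency, obtained by \citet{jin} for shared covariates, cannot extend to independent samples.
\end{rmk}

\section{Discussion and Future Work}\label{sec:disc}

When generators are the only side information, the level that can be guaranteed is governed by the better generator. The tolerance for its error is also the detection boundary. The product condition of GHYS is a property of their statistic, which implicitly works at the tolerance $n^{-1/4}$.

Some questions remain. We have not determined the exact coefficient of $\bar e$ in Theorem~\ref{thm:minimax}. The constants in $\psi_{\rm F}$ come from second moments and are conservative, and we have not studied either test numerically. The theory assumes fixed kernels and exact bootstrap quantiles. Finally, the lower bounds use rough covariate densities, so they do not exclude faster rates when an accurate estimate of the density ratio is also available.

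\appendix

\section{Counterexamples}\label{app:ex}

Let the covariates be constant and the responses take values in $\{-1,1\}$, with $\kappa\ne0$ and a kernel $K$ that separates the two values. Then $\wh W_i$ is a fixed nonzero tensor times $(Y_{1i}-\wh Y_{1i})(Y_{2i}-\wh Y_{2i})$. The GHYS test becomes a two-sided bootstrap test for the mean of these scalars.

\begin{example}[Necessity of the product condition]
Let $\E Y_1=\E Y_2=0$, and use nonrandom generators with means $a_1,a_2>0$, so that $\epsilon_k\asymp a_k$. The summands are bounded and iid with mean $a_1a_2$. The size therefore tends to one if $\sqrt n\,a_1a_2\to\infty$. An instance is $a_1=n^{-1/3}$ and $a_2=n^{-1/10}$, where $\psi_{\rm B}$ with the default tolerance is asymptotically exact.
\end{example}

\begin{example}[Necessity of two consistent generators]
Keep the same null law and take $L=2$. Let generator 1 be exact, so that $\epsilon_1\epsilon_2=0$. In fold $\ell$, let generator 2 output $-\sigma_\ell$, where $\sigma_\ell\in\{-1,1\}$ is the sign of the sum of the $Y_{2i}$ in the other fold. The summands are $(Y_{1i}+\sigma_\ell)(Y_{2i}-\wh Y_{2i})$.

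The variables $Y_1Y_2$, $Y_1\wh Y_2$, $Y_2$, $\wh Y_2$ are centered and orthonormal. By the central limit theorem in each fold, the normalized sum converges in law to
\[
\sqrt3\,Z_0+\operatorname{sign}(Z_1Z_2)(|Z_1|+|Z_2|)/\sqrt2 ,
\]
where $Z_0,Z_1,Z_2$ are independent standard normals. This limit has second moment $4+2/\pi$, while the bootstrap limit is $\mathcal N(0,4)$. Bootstrap consistency fails.
\end{example}

\begin{example}[Trivial power with one exact generator]\label{ex:power}
Let $\E Y_1=0$ and $\E Y_2=1/2$, and let both generators have mean zero. The summands are iid, centered and nondegenerate, so the power of the GHYS test tends to $\alpha$. Here $e_{\min}=0$, $B=1$ and $D>0$, so both proposed tests have power tending to one when $\tau\to0$.
\end{example}

\section{Proof of Main Theorems}

We use three lemmas from Appendix~\ref{app:aux}. We also use the fact that, for any $H_1,\dots,H_n$ in a Hilbert space with average $\bar H$,
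\begin{equation}\label{eq:mult}
\E_\xi\Big\|\frac1{\sqrt n}\sum_i(\xi_i-\bar\xi)H_i\Big\|^2=\frac1n\sum_i\|H_i-\bar H\|^2\le\frac1n\sum_i\|H_i\|^2 .
\end{equation}
Throughout, $\zeta_{ji}=\varphi(X_{ji},Y_{ji})-\mu_j(X_{ji})$. Given $X_{ji}$, it is centered and has second moment at most one.

\subsection{Proof of Theorem~\ref{thm:plug}}

Let $H_i=\wh W_i-W_i^*$. Given $\cf_\ell$, the $H_i$ with $i\in\ci_\ell$ are iid. Put $a_k=\wh\mu_k^{(\ell)}-\mu_k$. Given also $(X_{1i},X_{2i})$, the first two factors of $\wh W_i$ are independent, with means $(d-a_2)(X_{1i})$ and $-(d+a_1)(X_{2i})$. By \eqref{eq:Delta}, $h_\ell=\E[H_i\mid\cf_\ell]$ is the conditional expectation of
\[
\{a_2(X_{1i})\otimes a_1(X_{2i})-d(X_{1i})\otimes a_1(X_{2i})+a_2(X_{1i})\otimes d(X_{2i})\}\otimes\kappa_i .
\]
The Cauchy--Schwarz inequality gives $\|h_\ell\|\le\epsilon_1\epsilon_2+\delta_1\epsilon_1+\delta_2\epsilon_2$.

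The first two factors of $\wh W_i$ and $W_i^*$ have norm at most $2$. Changing one factor at a time gives
\begin{equation}\label{eq:H}
\E[\|H_i\|^2\mid\cf_\ell]\le4\big(\omega_1^{(\ell)}+\omega_2^{(\ell)}\big)^2 .
\end{equation}
Hence $V_\ell=\|n^{-1/2}\sum_{i\in\ci_\ell}(H_i-h_\ell)\|/(\omega_1^{(\ell)}+\omega_2^{(\ell)})$ satisfies $\E V_\ell^2\le4/L$. For $V=\sum_\ell V_\ell$ we obtain $\E V^2\le4L$ and
\begin{equation}\label{eq:sumH}
\Big\|\frac1{\sqrt n}\sum_iH_i\Big\|\le\sqrt n\,(\epsilon_1\epsilon_2+\delta_1\epsilon_1+\delta_2\epsilon_2)+(\omega_1+\omega_2)V .
\end{equation}
The first claim follows because $\|\cdot\|_*\le\|\cdot\|$. For the second, take $V'=\|n^{-1/2}\sum_i(\xi_i-\bar\xi)H_i\|/(\omega_1+\omega_2)$ and apply \eqref{eq:mult} and \eqref{eq:H}, using $\omega_k\ge\omega_k^{(\ell)}$. \qed

\subsection{Proof of Theorem~\ref{thm:old}}

(i) The $W_i^*$ are iid and centered. Under $H_0$, $Y^*_{j1}$ has the law of $Y_j$, so the laws of the oracle observations are tight. Every subsequence has a further subsequence along which they converge weakly. Since $W_1^*$ is a bounded continuous function of an oracle observation, its covariance operator and the trace of that operator converge as required in Lemma~\ref{lem:boot}. The limiting trace is positive by Assumption~\ref{ass:tight}. Conditions \eqref{eq:close} follow from \eqref{eq:sumH} with $\delta_1=\delta_2=0$, and from \eqref{eq:H} with the conditional Markov inequality. Lemma~\ref{lem:boot} gives the result.

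(ii) For a law $Q$ on $\R^q$, let $Y\sim Q$ and $Y'\sim P_1(\cdot|x)$. Put $m_x(Q)=\|\E\varphi(x,Y)-\E\varphi(x,Y')\|$, and let $c_x(Q)^2$ be the minimum of $\E\|\varphi(x,Y)-\varphi(x,Y')\|^2$ over all couplings. For a bounded continuous cost, optimal couplings of a measurable family of marginals can be chosen measurably \citep[Corollary 5.22]{villani}. We use these couplings.

Both $m_x$ and $c_x$ are weakly continuous in $Q$. Therefore $g_t(x)=\sup\{c_x(Q):m_x(Q)<t\}$ can be computed over a countable dense set of laws, and is measurable. It is at most $2$, and it tends to zero as $t\downarrow0$ because $K$ is metrizing. Markov's inequality gives
\[
\omega_k^2\le\int g_t^2\dd\nu+4\epsilon_k^2/t^2 .
\]
Let $n\to\infty$ and then $t\downarrow0$.

(iii) By \eqref{eq:mult}, $\wh\gamma\le4/\sqrt\alpha$. Also $\E(U^*-\Delta)^2\le16/n$. Theorem~\ref{thm:plug} now shows that $\sqrt n\,\wh U\to\infty$ in probability. \qed

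\subsection{Proof of Theorem~\ref{thm:level}}

By Lemma~\ref{lem:fit}(i) and Minkowski's inequality, $\wh R\le e_{\min}+Z$ with $\E Z^2\le25/n_0$. Markov's inequality proves (i). Under the conditions of (ii), it also shows that $\PP(\wh R>\tau)\to0$. It remains to treat $\wt U$.

\emph{Step 1: errors after mixing.} Fix a fold. Write $\mu=\mu_1$, which equals $\mu_2$ almost everywhere. Let $k^*$ be an $\cf_\ell$-measurable minimizer of $e_k^{(\ell)}$, and put
\[
a=\wh\mu_{k^*}-\mu,\qquad b=\wh\mu_{3-k^*}-\wh\mu_{k^*}=\pm w .
\]
Both functions are $\cf_\ell$-measurable. By \eqref{eq:mix}, $u_k=\wt\mu_k-\mu=a+t_kb$ for random scalars $t_k\in[0,1]$. We have $\|a\|_\nu=o_p(\tau)$. By Lemma~\ref{lem:fit}, $R_{k^*}=o_p(\tau)$ and $\|b\|_\nu=\wh w+O_p(n^{-1/2})$.

If $\hat k=k^*$, then $t_{\hat k}=0$ and $t_{3-\hat k}\wh w\le\tau$. If $\hat k\ne k^*$, the identity $w[j]=\Pi_j(r_{j2}-r_{j1})$ gives $\wh w\le R_1+R_2\le2R_{k^*}$. In both cases,
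\[
t_{\hat k}\wh w\le2R_{k^*},\qquad t_{3-\hat k}\wh w\le\tau+2R_{k^*}.
\]
Consequently $s_k=\|a\|_\nu+t_k\|b\|_\nu$ satisfies
\begin{equation}\label{eq:s}
s_1+s_2=O_p(\tau),\qquad s_1s_2=o_p(\tau^2).
\end{equation}

\emph{Step 2: comparison with iid summands.} Let $W_i^\circ=\zeta_{1i}\otimes\zeta_{2i}\otimes\kappa_i$. Then
\[
\wt W_i-W_i^\circ=\{u_2(X_{1i})\otimes u_1(X_{2i})-u_2(X_{1i})\otimes\zeta_{2i}-\zeta_{1i}\otimes u_1(X_{2i})\}\otimes\kappa_i .
\]
The scalars $t_k$ depend on the held-out fold but not on $i$. We may therefore expand $u_k=a+t_kb$ and take them outside the sums over $i\in\cj\cap\ci_\ell$. For $u,u'\in\{a,b\}$,
\begin{align*}
\E\Big[\Big\|N_0^{-1/2}\sum_iu(X_{1i})\otimes\zeta_{2i}\otimes\kappa_i\Big\|^2\Bigm|\cf_\ell\Big]&\le\|u\|_\nu^2,\\
\E\Big[N_0^{-1}\sum_i\|u(X_{1i})\|\,\|u'(X_{2i})\|\Bigm|\cf_\ell\Big]&\le\|u\|_\nu\|u'\|_\nu .
\end{align*}
The first bound uses $\E[\zeta_{2i}\mid X_{1i},X_{2i}]=0$, and it also holds with the samples interchanged. Since $\sqrt N\tau^2=O(1)$, Markov's inequality and \eqref{eq:s} yield
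\[
\Big\|N_0^{-1/2}\sum_i(\wt W_i-W_i^\circ)\Big\|\le O_p(1)\,\big(s_1+s_2+\sqrt N\,s_1s_2\big)=o_p(1).
\]
Similarly, $\|\wt W_i-W_i^\circ\|\le2\|u_2(X_{1i})\|+2\|u_1(X_{2i})\|$ gives
\[
N_0^{-1}\sum_i\|\wt W_i-W_i^\circ\|^2\le O_p(1)\,(s_1^2+s_2^2)=o_p(1).
\]
Summing over the folds verifies \eqref{eq:close}.

\emph{Step 3: the limit.} The $W_i^\circ$ are iid, centered and bounded by $4$. Under $H_0$,
\[
W_i^*=(\zeta_{1i}-\zeta_{1i}')\otimes(\zeta_{2i}-\zeta_{2i}')\otimes\kappa_i ,
\]
where the primes denote conditionally independent copies given the covariates. The four terms in its expansion are uncorrelated, so the covariance operator of $W_i^\circ$ is one quarter of that of $W_i^*$. The covariance condition of Lemma~\ref{lem:boot} thus follows from the proof of Theorem~\ref{thm:old}(i), and the lemma completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

(i) Fix a fold, omit its index, and let $\eta$ be as in Lemma~\ref{lem:fit}(ii). For $j=3-k$ we have $\Pi_jr_{jk}=\Pi_jr_{jj}\pm w[j]$, and so
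\begin{equation}\label{eq:low1}
R_k\ge\|w\|_{\nu_j}-e_j-3\eta .
\end{equation}
The range of $\Pi_j$ contains the constant arrays. Hence, for all $j$ and $k$,
\begin{equation}\label{eq:low2}
R_k\ge\|\bar r_{jk}\|\ge\Big\|\int(\mu_j-\wh\mu_k)\dd\nu_j\Big\|-\eta .
\end{equation}
Since $\|w\|_{\nu_j}\ge\delta_j-e_1-e_2$, \eqref{eq:low1} gives $R_k\ge\delta-3e_{\max}-3\eta$. From \eqref{eq:low2} we get $R_k\ge\Gamma-\eta$.

For the middle term of $S$, we may assume $B<\infty$ and, by symmetry, $e_1\le e_2$. Taking $j=2$ in \eqref{eq:low2} gives
\[
R_1\ge D-e_1-\eta,\qquad R_2\ge D-e_1-\|w\|_{\nu_2}-\eta .
\]
By \eqref{eq:low1}, $\|w\|_{\nu_2}\le\sqrt B\,\|w\|_{\nu_1}\le\sqrt B\,(R_2+e_1+3\eta)$. It follows that both $R_1$ and $R_2$ are at least $D/(1+\sqrt B)-e_1-3\eta$.

Thus $\min_kR_k\ge S-3\eta$ in every fold. Averaging gives $\wh R\ge S-Z'$ with $\E Z'^2\le9\cdot44/n_0\le400/n_0$. Markov's inequality proves (i).

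(ii) Suppose that $\Gamma=0$. Since $K$ is metrizing, there are Markov kernels $Q_r$ such that the joint laws $\nu_j\otimes Q_r$ converge weakly to $\nu_j\otimes P_j$ for both $j$. Write $Qb(x)=\int b(y)\,Q(\mathrm dy|x)$. For bounded continuous $a$ and $b$,
\[
\int a\,Q_rb\dd\nu_j\to\int a\,P_jb\dd\nu_j .
\]
The functions $Q_rb$ are uniformly bounded, so this extends to all $a\in L_1(\nu_j)$. Take $a=\mathbf 1_A\,\mathrm d(\nu_1\wedge\nu_2)/\mathrm d\nu_j$ for a Borel set $A$. The left side is then the same for both $j$. Hence $P_1b=P_2b$ almost everywhere under $\nu_1\wedge\nu_2$. Letting $b$ run through a countable determining class contradicts the hypothesis. The statement about power follows from (i). \qed

\subsection{Proof of Proposition~\ref{prop:shared}}

Let $\zeta_j=(\zeta_{ji})_{i\in\ci_\ell}$. Under $H_0$, $r_{11}-r_{21}=\zeta_1-\zeta_2$. By \eqref{eq:noise} and Minkowski's inequality, $\E\wh R_0^2\le8/n_0$, which gives the level. In general, $r_{11}-r_{21}=w[1]+r_{11}-r_{22}$. Lemma~\ref{lem:fit}(ii) therefore gives
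\[
|\Pi_1(r_{11}-r_{21})|\ge\|w\|_{\nu_1}-e_1-e_2-5\eta\ge\delta-4e_{\max}-5\eta ,
\]
and $\eta=O_p(n^{-1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

The upper bounds follow from Theorem~\ref{thm:level}(i), Theorem~\ref{thm:power}(i) and $\Delta\le\sqrt B\,\delta^2$. For the lower bounds, fix a $\tau$-valid test and put $g=(1-\alpha-\beta)/2$. We exhibit alternatives at which its power is at most $\alpha+g<1-\beta$. By \eqref{eq:Delta} and \eqref{eq:c0}, if the covariates lie in $C$ and $d=2tv$ for a constant $t>0$, then
\begin{equation}\label{eq:signal}
\delta\ge D\ge2c_0t,\qquad \Delta\ge4c_0^3t^2 .
\end{equation}
Below, $s=s_\sigma$ is the sign function of Lemma~\ref{lem:mix} on a grid of $M$ cubes.

\emph{The term $\tau$.} Let $\tau>0$. Use the generators $t$ and $-t$. They are exact for the alternative $[1,1;t,-t]$, which has $B=1$ and $\delta=2t\|v\|_\lambda$. Choose any $t>0$ with $\delta<\tau$. For $\rho\in[1/2,1)$, consider the null laws
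\[
[1+\rho s,\ 1-\rho s;\ ts/\rho,\ ts/\rho].
\]
They are well defined because $t/\rho\le\tau/c_0\le1$. Under these laws $\nu=2\lambda$. Moreover, $\int s\|v\|^2\dd\lambda\to0$ uniformly in $\sigma$ as $M\to\infty$, because $\|v\|^2$ is uniformly continuous on $C$. Hence, uniformly in $\sigma$,
\[
e_k^2=2\int(ts/\rho\mp t)^2\|v\|^2\dd\lambda\ \longrightarrow\ \frac{1+\rho^{-2}}2\,\delta^2 .
\]
For $\rho$ close to one and $M$ large, all these null configurations have $e_{\max}\le\tau$. By Lemma~\ref{lem:mix}, their average tends to $[1,1;t,-t]$ in total variation. The power at this alternative is thus at most $\alpha$, which proves $\delta^*\ge\tau$. Taking $t=\tau/4$ in \eqref{eq:signal} gives the lower bounds of order $\tau$ for $D^*$ and $\sqrt{\Delta^*}$.

\emph{The term $\bar e$.} Let both generators be $0$, and put $t=\bar e/5$. The laws
\[
[1+s/2,\ 1-s/2;\ t-2ts,\ -t-2ts]
\]
have $B=3$, $d=2tv$ and $e_{\max}\le3\sqrt2\,t\le\bar e$. By Lemma~\ref{lem:mix}, their average tends to $[1,1;0,0]$, a null law for which the generators are exact. For large $M$, one of them has rejection probability at most $\alpha+g$. Now apply \eqref{eq:signal}.

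\emph{The term $n^{-1/2}$ for $\delta^*$ and $\Delta^*$.} Let $A$ be one half of $C$. Take $X_1=X_2$, conditional laws $\mathbf 1_A$ and $-\mathbf 1_A$, and exact generators. If the covariate is uniform on $C\setminus A$, then $H_0$ holds. If it is instead drawn from $A$ with probability $g/n$, the law of the data changes by at most $g$ in total variation. This alternative has $B=1$, $\delta\ge2c_0\sqrt{g/n}$ and $\Delta\ge4c_0^3g/n$.

\emph{The term $n^{-1/2}$ for $D^*$.} Let both generators be $0$, and put $t=g/\sqrt n$. The law $[1,1;0,t]$ has $e_{\min}=0$, $B=1$ and $D\ge c_0t$. By the $\chi^2$ bound, its total variation distance from $[1,1;0,0]$ is at most $\frac12\{(1+t^2)^n-1\}^{1/2}\le g$.

The largest of the three terms is at least a third of their sum, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

We construct triples $(p_1,p_2,m)$ of dyadic step functions in stages. Stage $0$ is $(1,1,0)$, and $\rho_1=1/16$. Suppose that stage $r-1$ and $\rho_r$ have been defined. Choose a sample size $n(r)$, larger than the previous ones, such that with $t=t_{n(r)}$:
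\begin{enumerate}
\item the test rejects with probability greater than $1-1/r$ under $[p_1,p_2;m+t,m-t]$, with generators $m\pm t$;
\item $t\le\rho_r^2$ and $A_{n(r)}\ge6/\rho_r$.
\end{enumerate}
By Lemma~\ref{lem:mix} on a sufficiently fine dyadic grid, there is a sign function $s$ such that the same test, with the same generators, rejects with probability greater than $1-1/r$ under the null law determined by the triple
\[
\big(p_1(1+\rho_rs),\ p_2(1-\rho_rs),\ m+ts/\rho_r\big).
\]
Take this triple as stage $r$, and set $\rho_{r+1}=\min\{\rho_r/2,\ t,\ 1/(r\,n(r))\}$.

Since $\sum_r\rho_r\le1/8$, all densities stay in $[1/2,2]$ and $|m|\le1/8$, so the induction can continue. The triples converge uniformly, and their limit defines a fixed null law with $B\le4$. The limit differs from stage $r$ by at most $4\rho_{r+1}$ in the densities and $2\rho_{r+1}$ in $m$. At sample size $n(r)$, the two laws of the data are therefore within $O(n(r)\rho_{r+1})=O(1/r)$ in total variation. Under the limit law, the rejection probability tends to one along $n(r)$.

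The generators used at $n(r)$ differ from the limiting $m$ by at most $t+t/\rho_r+2\rho_{r+1}\le4t/\rho_r$. Thus $e_{\max}\le4\sqrt2\,t/\rho_r\le A_{n(r)}t_{n(r)}$. At all other sample sizes, use exact generators. \qed

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}[Bootstrap consistency]\label{lem:boot}
Let $N=N(n)\to\infty$. For each $n$, let $W_1,\dots,W_N$ be iid centered elements of $\bt$, with $\|W_i\|\le4$ and covariance operator $\Sigma_n$. Suppose that every subsequence has a further subsequence along which $\Sigma_n$ converges in the weak operator topology to some $\Sigma$, with $\tr\Sigma_n\to\tr\Sigma>0$. Let the random elements $W_i'$ satisfy
\begin{equation}\label{eq:close}
\Big\|\frac1{\sqrt N}\sum_i(W_i'-W_i)\Big\|=o_p(1),\qquad \frac1N\sum_i\|W_i'-W_i\|^2=o_p(1).
\end{equation}
Put $T=\|N^{-1/2}\sum_iW_i'\|_*$ and $T^b=\|N^{-1/2}\sum_i(\xi_i-\bar\xi)W_i'\|_*$, and let $\gamma$ be the $(1-\alpha)$ quantile of $T^b$ under $\PP_\xi$. Then $\sup_t|\PP(T\le t)-\PP_\xi(T^b\le t)|=o_p(1)$ and $\PP(T>\gamma)\to\alpha$.
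\end{lemma}

\begin{proof}
It suffices to argue along a subsequence as in the hypothesis. Let $G$ be centered Gaussian with covariance $\Sigma$, and let $\pi_m$ project onto the first $m$ vectors of an orthonormal basis. Put $Z=N^{-1/2}\sum_iW_i$ and $Z^b=N^{-1/2}\sum_i(\xi_i-\bar\xi)W_i$.

Lindeberg's theorem shows that $\pi_mZ$ converges in law to $\pi_mG$. Under $\PP_\xi$, $\pi_mZ^b$ is Gaussian with the empirical covariance of the $\pi_mW_i$, which converges in probability to the covariance of $\pi_mG$. By \eqref{eq:mult}, both $\E\|Z-\pi_mZ\|^2$ and $\E\|Z^b-\pi_mZ^b\|^2$ are at most $\tr\Sigma_n-\tr(\pi_m\Sigma_n)$. This tends to zero when $n\to\infty$ and then $m\to\infty$. Hence the law of $Z$, and in probability the conditional law of $Z^b$, converge to the law of $G$ in the bounded Lipschitz metric. By \eqref{eq:close} and \eqref{eq:mult}, the same holds with $W_i'$ in place of $W_i$. So $T$ and $T^b$ have the limit law of $\|G\|_*$.

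Let $F(t)=\PP(\|G\|_*\le t)$. Elementary tensors span a dense subspace, so $\langle G,f\otimes g\otimes h\rangle$ has positive variance for some unit vectors $f,g,h$. Therefore $F(0)=0$ and $F<1$ everywhere. A centered Gaussian measure on a separable Hilbert space charges every ball about zero, so $F>0$ on $(0,\infty)$. Gaussian measures are log-concave \citep{borell}, and hence $\log F$ is concave on $(0,\infty)$. Thus $F$ is continuous. Also $\log F$ is negative, nondecreasing and tends to zero, so by concavity it is strictly increasing. P\'olya's theorem gives the first claim. The second follows because $\gamma\to F^{-1}(1-\alpha)$ in probability.
\end{proof}

\begin{lemma}[Held-out fluctuations]\label{lem:fit}
Fix a fold and omit its index.
\begin{enumerate}
\item Under $H_0$, for any $\cf_\ell$-measurable index $k$, we have $R_k\le e_k+Z$ with $\E Z^2\le25/n_0$.
\item Under any law, there is $\eta\ge0$ with $\E\eta^2\le44/n_0$ such that, for all $j,k$,
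\[
|\Pi_jr_{jj}|\le e_j+2\eta,\qquad \big|\,|w[j]|-\|w\|_{\nu_j}\big|\le\eta,\qquad \Big\|\bar r_{jk}-\int(\mu_j-\wh\mu_k)\dd\nu_j\Big\|\le\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All expectations are conditional on $\cf_\ell$. Given also the covariates of sample $j$, the entries of $\zeta_j=(\zeta_{ji})_i$ are independent and centered, and $\Pi_j$ is fixed. We have $|\Pi_j\zeta_j|^2=\|\bar\zeta_j\|^2+\langle\zeta_j,z\rangle_0^2$ for a fixed array $z$ with $|z|\le1$. Each term has mean at most $1/n_0$, so
\begin{equation}\label{eq:noise}
\E|\Pi_j\zeta_j|^2\le2/n_0 .
\end{equation}
For an $\cf_\ell$-measurable function $u$ with $\sup_x\|u(x)\|\le2$,
\begin{equation}\label{eq:norm}
\E\big(|u[j]|-\|u\|_{\nu_j}\big)^2\le\operatorname{Var}(|u[j]|^2)/\|u\|_{\nu_j}^2\le4/n_0 .
\end{equation}
The entries of $r_{jk}$ are iid and bounded by $2$, so
\begin{equation}\label{eq:mean}
\E\Big\|\bar r_{jk}-\int(\mu_j-\wh\mu_k)\dd\nu_j\Big\|^2\le4/n_0 .
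\end{equation}

For (i), put $a=\wh\mu_k-\mu_k$. Under $H_0$, $r_{jk}=\zeta_j-a[j]$ for both $j$. The triangle inequality gives $R_k\le e_k+Z$, where
\[
Z=\Big(\sum_j|\Pi_j\zeta_j|^2\Big)^{1/2}+\Big(\sum_j\big(|a[j]|-\|a\|_{\nu_j}\big)^2\Big)^{1/2}.
\]
By \eqref{eq:noise} and \eqref{eq:norm}, $\E Z^2\le(2+\sqrt8)^2/n_0\le25/n_0$.

For (ii), let $\eta$ be the largest absolute value among the two quantities in \eqref{eq:noise}, the six in \eqref{eq:norm} with $u\in\{\wh\mu_1-\mu_1,\ \wh\mu_2-\mu_2,\ w\}$, and the four in \eqref{eq:mean}, before squaring. Then $\E\eta^2\le(4+24+16)/n_0$. The first inequality follows from $r_{jj}=\zeta_j-(\wh\mu_j-\mu_j)[j]$, and the other two hold by definition.
\end{proof}

\begin{lemma}[Sign mixtures]\label{lem:mix}
Cut $C$ into $M$ congruent cubes and halve each one along the first coordinate. For $\sigma\in\{-1,1\}^M$, let $s_\sigma$ equal $\sigma_a$ and $-\sigma_a$ on the two halves of cube $a$. Let $p_1,p_2\le2$ be densities that are constant on each cube. Let $\rho\in[0,1)$, and let $b_1,b_2$ be constants with $|m_j|+|b_j|\le1$. Then the average over $\sigma$ of
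\[
[p_1(1+\rho s_\sigma),\ p_2(1-\rho s_\sigma);\ m_1+b_1s_\sigma,\ m_2+b_2s_\sigma]
\]
is within $4n^2/M$ of $[p_1,p_2;\ m_1+\rho b_1,\ m_2-\rho b_2]$ in total variation.
\end{lemma}

\begin{proof}
Each response is obtained by drawing a sign $y$ and then sampling from $Q_+$ or $Q_-$. It suffices to compare the laws of the covariates and these signs. With respect to $\lambda$ times the uniform law on $\{-1,1\}$, an observation of the first sample has density
\[
p_1(1+\rho s)\{1+y(m_1+b_1s)\},\qquad s=s_\sigma(x).
\]
Its average over $s=\pm1$ is $p_1\{1+y(m_1+\rho b_1)\}$. The same calculation applies to the second sample, with $-\rho$ in place of $\rho$.

If the $2n$ covariates lie in distinct cubes and $\sigma$ is uniform, the values of $s_\sigma$ at these points are independent uniform signs. The two laws in the statement therefore agree on this event. Its complement has probability at most $\binom{2n}2\cdot2/M\le4n^2/M$ under the second law, and hence also under the first.
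\end{proof}

\end{document}
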